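# A one-commutator proof of the Lagrangian limiting absorption principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasy proved that the spectral family of a Laplace-type operator on an asymptotically conic manifold, conjugated by the outgoing oscillation, is Fredholm on b-Sobolev spaces and on second microlocal Sobolev spaces. We give a short proof of the whole theorem. After adding a large inverse-square potential, the operator becomes invertible, by one global commutator and the easy Gårding inequality. The added potential is a compact perturbation. No propagation estimates, radial point estimates, microlocal cutoffs or normal operators are used.

## 1. The theorem and what is new

### The operators

Let $X$ be a compact connected $n$-manifold with nonempty boundary and interior $M$. Let $x$ be a boundary defining function and $\rho=1/x$. Fix a metric $g_0$ on $M$ equal to $d\rho^2+\rho^2g_{\partial X}$ near $\partial X$.

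A function is in $S^{-k}$ if it is $O(x^k)$ together with all its iterated derivatives along vector fields tangent to $\partial X$. For tensors, the same is required of the components in the frame $\partial_\rho,\ x\partial_{y_j}$, where the $y_j$ are coordinates on $\partial X$.

A *datum* consists of a Riemannian metric $g$ with $g-g_0\in S^{-1}$, a complex vector field $B\in S^0$, a complex function $q\in S^0$, and $\sigma\in\mathbb C\setminus\{0\}$. Data are topologized by the symbol seminorms. With $\Delta=-\operatorname{div}\nabla$ the Laplacian of $g$, put

$$
P=\Delta+x(-iB+q)-\sigma^2,\qquad \hat P=e^{-i\sigma\rho}Pe^{i\sigma\rho},
$$

$$
\alpha_\pm=-\tfrac12\,d\rho(B)\mp\tfrac12\big(\sigma\rho(|d\rho|^2-1)+q/\sigma\big).
$$

Expanding the conjugation gives

$$
\hat P=\Delta+2\sigma D-ixB-2\sigma x\alpha_+,\qquad D=-i\big(\nabla\rho+\tfrac12\operatorname{div}\nabla\rho\big).\tag{1}
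$$

The operator $D$ is symmetric on $L^2=L^2(M,dg)$. Inner products are linear in the first argument.

Every family $P(\sigma)=P(0)+\sigma Q-\sigma^2$ of [V1, §3] is a continuous family of data. In the notation used there, the boundary values of $d\rho(B)$, $q$ and $\rho(|d\rho|^2-1)$ are $-a_0-\sigma b_0$, $a'+\sigma b'$ and $a_{00}$. So the boundary values of our $\alpha_\pm$ are Vasy's $\alpha_\pm(\sigma)$.

Fix $s,r,\ell\in\mathbb R$ and a sign $\epsilon=\pm1$. Call a datum *admissible* if $\epsilon\operatorname{Im}\sigma\ge0$ and

$$
\begin{aligned}
\delta_+&:=\liminf_{x\to0}\ \epsilon\big(\operatorname{Im}\alpha_+-\ell-\tfrac12\big)>0,\\
\delta_-&:=\liminf_{x\to0}\ \epsilon\big(r+\tfrac12-\operatorname{Im}\alpha_-\big)>0.
\end{aligned}\tag{2}
$$

The two signs give the two sets of threshold conditions in [V1]. The numbers $\delta_\pm$ depend continuously on the datum. Using the Sobolev spaces recalled in §2, set

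$$
\mathcal H=H_{\rm sc,b}^{s,r,\ell},\qquad \mathcal Y=H_{\rm sc,b}^{s-2,r+1,\ell+1},\qquad \mathcal X=\{u\in\mathcal H:\hat Pu\in\mathcal Y\},
$$

and give $\mathcal X$ the graph norm.

**Theorem 1** (Vasy [V1, Theorem 1.1], in a slightly sharper form). *For admissible data the following hold.*

**(a)** *$\hat P:\mathcal X\to\mathcal Y$ is Fredholm of index zero.*

**(b)** *Invertibility is an open condition among admissible data. Where it holds, $\hat P^{-1}:\mathcal Y\to\mathcal H$ is strongly continuous in the datum and uniformly bounded on compact sets.*

**(c)** *If $\sigma\notin\mathbb R$, then $\hat P$ is invertible if and only if $P$ has no $L^2$ kernel. In that case $P:H^2\to L^2$ is invertible, and*

$$
P^{-1}f=e^{i\sigma\rho}\hat P^{-1}e^{-i\sigma\rho}f,\qquad f\in C_c^\infty(M).\tag{3}
$$

**(d)** *If $\sigma\in\mathbb R$ and $P$ is formally self-adjoint, then $\hat P$ is invertible. For any data converging to the given one with $\epsilon\operatorname{Im}\sigma_j>0$, the right side of (3) is the limit of $P_j^{-1}f$ in $H^s_{\rm loc}$. For $\epsilon=1$ and $\pm\sigma>0$, it is therefore the resolvent at $\sigma^2\pm i0$.*

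**(e)** *All of this also holds with $\mathcal H=H_{\rm b}^{\tilde r,\ell}$ and $\mathcal Y=H_{\rm b}^{\tilde r,\ell+1}$, taking $r=\tilde r+\ell$ in (2).*

**The eigenvalue condition in (c).** Read literally, [V1, Theorem 1.1] asserts invertibility of a self-adjoint family at nonreal $\sigma$ without this condition. The condition is necessary. On $\mathbb R^3$, take a real radial $V\in C_c^\infty$ such that $\Delta+V$ has lowest eigenvalue $-1$. The ground state $U$ equals $ce^{-\rho}/\rho$ near infinity. Thus $e^\rho U\in H_{\rm b}^{\infty,\ell}$ for $\ell<-1/2$, and it is annihilated by $\hat P$ at $\sigma=i$.

The condition is automatic if $P(0)\geq0$ and $Q$ is symmetric and independent of $\sigma$, in particular for $\Delta-\sigma^2$. Indeed, a normalized null vector gives $\sigma^2-\sigma\langle QU,U\rangle-\langle P(0)U,U\rangle=0$, which has only real roots. It is also automatic if $P(0)$ is symmetric, $Q=0$ and $\operatorname{Re}\sigma\ne0$.

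### Previous proofs

The microlocal approach to limiting absorption on these manifolds is due to Melrose [M]. I know of no proof of the full theorem other than by Vasy's method. That method combines:

- elliptic and real principal type estimates, with complex absorption;
- radial point estimates at one radial set;
- regularized second microlocal estimates at the other, treating real, nonreal and nearly real $\sigma$ in turn;
- a Mellin transform estimate for the normal operator, needed because the symbolic errors are not compact.

For injectivity, it quotes a boundary pairing theorem and unique continuation at infinity.

Gell-Redman, Hassell, Shapiro and Zhang [GHSZ] obtain related invertibility results for real $\sigma$ and integer orders of module regularity. They use the variable-order Fredholm theory, which also rests on propagation and radial point estimates; see [HJS] for a recent account. The elementary methods of Rodnianski and Tao [RT] and of Ito and Skibsted [IS] give limiting absorption and radiation bounds for self-adjoint operators. They do not give the full range of orders or the non-self-adjoint thresholds (2).

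### What is new

We replace all four items above by a direct proof of the following statement.

**Theorem 2.** *Let $\mathcal K$ be a compact set of admissible data. For every sufficiently large $N$, the operator*

$$
\hat P_N=\hat P+N^2x^2:\mathcal X\to\mathcal Y
$$

*is invertible for all data in $\mathcal K$, and its inverse $\mathcal Y\to\mathcal H$ is bounded uniformly on $\mathcal K$.*

The barrier $N^2x^2$ has two effects. It makes every remainder in the symbol calculus $O(1/N)$, so no normal operator is needed. It also pushes the characteristic set far into the conic end, where one explicit weight has a positive commutator. The same calculation covers all orders, both signs $\epsilon$, and real and nonreal $\sigma$. As by-products, the index is zero and the coefficients need not have leading terms at $\partial X$.

Apart from basic functional analysis and elliptic theory, we use only the semiclassical symbol calculus and Aronszajn's local unique continuation theorem. Uniqueness at infinity is proved in §5.

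Several ideas are borrowed. Using a global escape function as a Sobolev weight follows Faure and Sjöstrand [FS]. Gaining invertibility from a large parameter is classical in elliptic theory (Agmon, Agranovich–Vishik). Vasy observed that a pure power weight has a globally signed commutator modulo the operator [V1, Remark 4.7]. He used this in [V2] under stronger assumptions on the skew-adjoint part, which in general spoils the sign. The exponential factor in our weight (6) removes that obstruction.

## 2. Spaces and symbols

In §§2 and 3, constants are independent of $N\ge1$ and of the datum in $\mathcal K$.

With $t=\log\rho$, the metric $x^2g_0$ equals $dt^2+g_{\partial X}$ near infinity. Cover $M$ by finitely many interior charts and the integer translates in $t$ of finitely many bounded charts on this cylinder. Take a partition of unity $\chi_j$ and cutoffs $\tilde\chi_j$ equal to one near $\operatorname{supp}\chi_j$, all with uniformly bounded derivatives. Write $(y,\eta)$ for canonical coordinates on $T^*M$ in these charts.

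For $\zeta\in T^*M$, put

$$
z=|\zeta|_g^2+N^2x^2,\qquad \lambda=\rho\sqrt z,\qquad \omega=\sqrt{1+z}.
$$

Then $\lambda\asymp(|\eta|^2+N^2)^{1/2}$, and

$$
\lambda\ge N,\qquad x\lambda\le\omega,\qquad 1\le\omega\le C\lambda.\tag{4}
$$

A *weight* is a product $m=\rho^{\mu_1}\lambda^{\mu_2}\omega^{\mu_3}$ with real exponents. Let $x_j$ be a value of $x$ in the $j$th chart. Define $m_j(\eta)$ by replacing $x$ with $x_j$ and $\lambda$ with $(|\eta|^2+N^2)^{1/2}$, also in $\omega=(1+x^2\lambda^2)^{1/2}$. Let $H(m)$ be the space with norm

$$
\|u\|_m^2=\sum_jx_j^{-n}\int m_j(\eta)^2\,|\widehat{\chi_ju}(\eta)|^2\,d\eta.
$$

The norm depends on $N$, but the space does not. The space $C_c^\infty(M)$ is dense in $H(m)$, and the $L^2$ pairing identifies $H(m)^*$ with $H(1/m)$. Clearly $\|u\|_{m/\lambda}\le N^{-1}\|u\|_m$.

The usual Sobolev spaces of $g$ are $H^k=H(\omega^k)$. The spaces of [V1, §2] are

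$$
H_{\rm b}^{k,\ell}=H(\rho^\ell\lambda^k),\qquad H_{\rm sc,b}^{s,r,\ell}=H(\rho^\ell\lambda^{r-\ell}\omega^{s-r+\ell}).
$$

Indeed, $1/\omega$, $\omega/\lambda$ and $x\lambda/\omega$ are comparable to defining functions of the three faces of the second microlocal phase space, which carry the orders $s$, $r$ and $\ell$ respectively.

Let $S(m)$ consist of the $N$-dependent symbols satisfying

$$
|\partial_y^\gamma\partial_\eta^{\gamma'}a|\le C_{\gamma\gamma'}\,m\lambda^{-|\gamma'|}
$$

uniformly in the charts. Put $\operatorname{Op}(a)=\sum_j\tilde\chi_j\,a(y,-i\partial_y)\chi_j$. Let $\Psi(m)$ consist of the operators $\operatorname{Op}(a)$, $a\in S(m)$, plus smooth kernels supported at bounded cylindrical distance from the diagonal and $O(\rho^{\mu_1}N^{-\infty})$ with all derivatives. The *symbol* of such an operator is $a$ modulo $S(m/\lambda)$. It determines the operator modulo $\Psi(m/\lambda)$.

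We use two standard rules. Let $A\in\Psi(m)$ and $A'\in\Psi(m')$ have symbols $a$ and $a'$.

1. The operators $A^*\in\Psi(m)$, $AA'\in\Psi(mm')$ and $i[A,A']\in\Psi(mm'/\lambda)$ have symbols $\bar a$, $aa'$ and $\{a,a'\}=\partial_\eta a\cdot\partial_ya'-\partial_ya\cdot\partial_\eta a'$.
2. $\|Au\|_{m'}\le C\|u\|_{mm'}$.

When the weights contain no power of $\omega$, this is the semiclassical calculus [Z, §§4.5, 9.3, 14.2] with $h=1/N$, since $\lambda\asymp h^{-1}\langle h\eta\rangle$. Powers of $\rho$ are comparable to constants on each chart, and each chart interacts with boundedly many others.

Powers of $\omega$ require nothing new. By (4), every $S(m)$ lies between two classes without $\omega$, so the usual expansions for products, adjoints and coordinate changes apply. Their terms lie in the asserted classes by Leibniz' rule, and so do their remainders after sufficiently many terms. Composing with the Fourier multipliers $m'_j$ and $(m_jm'_j)^{-1}$ reduces rule 2 to $L^2$ boundedness for $S(1)$.

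**Lemma 3** (easy Gårding inequality). *If $G\in\Psi(m^2)$ has a symbol whose real part is at least $cm^2$, with $c>0$, then $\operatorname{Re}\langle Gv,v\rangle\ge c'\|v\|_m^2$ for some $c'>0$ and all large $N$.*

*Proof.* Let $a\in S(m)$ be the square root of that real part, and let $A=\operatorname{Op}(a)$. Then $\frac12(G+G^*)-A^*A\in\Psi(m^2/\lambda)$ and $\operatorname{Op}(1/a)A-1\in\Psi(1/\lambda)$. Hence

$$
\operatorname{Re}\langle Gv,v\rangle\ge\|Av\|^2-CN^{-1}\|v\|_m^2,\qquad \|v\|_m\le C\|Av\|+CN^{-1}\|v\|_m.
$$

Take $N$ large. ∎

## 3. The commutator

From now on $m=\rho^\ell\lambda^{r-\ell}\omega^{s-r+\ell}$, so that $\mathcal H=H(m)$ and $\mathcal Y=H(\rho m/\omega^2)$.

**Proposition 4.** *For all large $N$, all data in $\mathcal K$ and all $u\in C_c^\infty(M)$,*

$$
\|u\|_m\le C\|\hat P_Nu\|_{\rho m/\omega^2}.\tag{5}
$$

*Proof.* **Step 1: the operator and the weight.** By (1),

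$$
L:=\frac1{2\sigma}\rho^{1/2}\hat P_N\rho^{1/2}=L_0+L_1,
$$

where

$$
L_0=\rho^{1/2}\Big(\frac{\Delta+N^2x^2}{2\sigma}+D\Big)\rho^{1/2},\qquad L_1=-\frac{i}{2\sigma}\rho^{-1/2}B\rho^{1/2}-\alpha_+.
$$

Put $\xi=\langle\zeta,d\rho\rangle_g$ and $p=z/(2\sigma)+\xi$. Then $L_0\in\Psi(\lambda\omega)$ has symbol $\rho p$, and $L_1\in\Psi(\omega)$ has symbol $\zeta(B)/(2\sigma)-\alpha_+$. Here we used $\rho z=x\lambda^2$, $\rho\xi\in S(\lambda)$ and $x\le\omega/\lambda$.

For a constant $\kappa$ to be fixed independently of $N$, define

$$
w=\rho^{r+1/2}\,z^{(r-\ell)/2}\,(1+z)^{(s-1-r+\ell)/2}\exp\Big(\frac{\epsilon\kappa z}{1+z}\Big).\tag{6}
$$

This symbol lies in $S(\rho^{1/2}m/\omega)$ and is comparable to $\rho^{1/2}m/\omega$. We also write $w$ for that weight. We have $2z\partial_z\log w=r-\ell+\theta(z)$, where

$$
\theta(z)=(s-1-r+\ell)\frac z{1+z}+\frac{2\epsilon\kappa z}{(1+z)^2}.
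$$

Let $W=\operatorname{Op}(w)$. Then

$$
iWL=iL_0W+E,\qquad E=i[W,L_0]+iWL_1\in\Psi(w\omega).\tag{7}
$$

The symbol of $E$ is $we$, where

$$
e=\frac{i\zeta(B)}{2\sigma}-i\alpha_+-\{\rho p,\log w\}\in S(\omega).
$$

**Step 2: computing $e$.** Since $g-g_0\in S^{-1}$, we have $|d\rho|^2=1+O(x)$ and $\nabla^2(\rho^2/2)=g+O(x)$. The four brackets we need are

$$
\{\rho z,\rho\}=2\rho\xi,\qquad \{\rho z,z\}=-2z\xi,\qquad \{\rho\xi,\rho\}=\rho|d\rho|^2,
$$

$$
\{\rho\xi,z\}=-2\nabla^2(\rho^2/2)(\zeta,\zeta)-2N^2x^2|d\rho|^2=-2z\,(1+O(x)).
$$

With $\nu=-\xi/(2\sigma)$, they give

$$
\{\rho p,\log\rho\}=1-2\nu+O(x),\qquad \{\rho p,\log z\}=-2(1-\nu)+O(x).
$$

Write $\zeta=\xi\,d\rho+\zeta'$, so that $|\zeta'|^2\le z-\xi^2+O(xz)$. Using $d\rho(B)=-\alpha_+-\alpha_-$, we obtain

$$
\begin{aligned}
e={}&(1-\nu)\big(-i\alpha_+-\ell-\tfrac12\big)+\nu\big(r+\tfrac12+i\alpha_-\big)\\
&+(1-\nu)\theta(z)+\frac{i\zeta'(B)}{2\sigma}+O(x).
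\end{aligned}\tag{8}
$$

For $\nu\in[0,1]$, the real part of the first line, multiplied by $\epsilon$, is a convex combination of the two quantities in (2).

**Step 3: positivity.** Let $\delta>0$ be the minimum of $\delta_+$ and $\delta_-$ over $\mathcal K$, and let $\beta$ bound $|B|$ on $M$ for all data in $\mathcal K$. Since $|\sigma|$ is bounded above and below on $\mathcal K$, we can fix $\kappa$ so large that

$$
\epsilon\,\theta(4|\sigma|^2\mu)\ge\beta^2\mu/\delta\qquad\text{for }0\le\mu\le1.\tag{9}
$$

We claim that there is an integer $k\geq 1$ such that, for all $N\ge k$ and all data in $\mathcal K$,

$$
\epsilon\operatorname{Re}e+k\,\frac{|p|^2}{\omega^2}\ge\frac{\omega^2}k\qquad\text{on }T^*M.\tag{10}
$$

Otherwise, for each $k$ choose a datum, an $N\ge k$ and a point at which (10) fails. Since $|e|\le C\omega$, we have $|p|/\omega^2\to0$ along this sequence. Since $|p|\ge cz-C\sqrt z$, it follows that $z$ stays bounded. Hence $p\to0$, and $x\le\sqrt z/N\to0$.

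Pass to a subsequence along which the data, $z$ and $\xi$ converge. The limits satisfy $z=-2\sigma\xi$ and $z\ge\xi^2$. If $\xi=0$, then $z=\nu=0$. If $\xi\ne0$, then $\sigma$ is real. In both cases the limits satisfy

$$
\nu\in[0,1],\qquad z=4|\sigma|^2\nu,\qquad z-\xi^2=4|\sigma|^2\nu(1-\nu).
$$

Now (2), (8) and (9) give

$$
\liminf\ \epsilon\operatorname{Re}e\ \ge\ \delta+\frac{\beta^2}{\delta}\nu(1-\nu)-\beta\sqrt{\nu(1-\nu)}\ \ge\ \frac{3\delta}4.
$$

But the failure of (10) gives $\epsilon\operatorname{Re}e<\omega^2/k\to0$. This proves the claim.

**Step 4: the estimate.** Let $Z=\operatorname{Op}(xw/\omega)$. By (4), $ZL\in\Psi(w\omega)$, with symbol $wp/\omega$. By (10), Lemma 3 applies to

$$
G=\epsilon W^*E+k(ZL)^*ZL\in\Psi(w^2\omega^2).
$$

Together with (7), it gives, for $v\in C_c^\infty(M)$ and large $N$,

$$
c\|v\|_{w\omega}^2\le-\epsilon\operatorname{Im}\langle WLv,Wv\rangle+\epsilon\operatorname{Im}\langle L_0Wv,Wv\rangle+k\|ZLv\|^2.
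$$

The middle term on the right is nonpositive, because $D$ is symmetric, $\Delta+N^2x^2\ge0$, and $\epsilon\operatorname{Im}(1/\sigma)\le0$. Therefore

$$
c\|v\|_{w\omega}^2\le C\|Lv\|_{w/\omega}\|v\|_{w\omega}+C\|Lv\|_{w/\omega}^2.
$$

Thus $\|v\|_{w\omega}\le C\|Lv\|_{w/\omega}$. Setting $u=\rho^{1/2}v$ gives (5). ∎

## 4. Functional-analytic consequences

Uniformity in $N$ is no longer needed, so we use the norms and symbol classes with $N=1$. We begin with four observations. Let $\chi_R=\chi(\rho/R)$, where $\chi\in C_c^\infty(\mathbb R)$ equals one near zero.

**Density.** *$C_c^\infty(M)$ is dense in $\mathcal X$.* As $R\to\infty$, $\chi_R\to1$ strongly on $\mathcal H$ and on $\mathcal Y$. By (1), the commutators $[\hat P,\chi_R]$ are bounded in $\Psi(x\omega)$, hence as maps $\mathcal H\to\mathcal Y$. They vanish on any given test function for large $R$, so they tend strongly to zero. Thus $\chi_Ru\to u$ in $\mathcal X$. A compactly supported element of $\mathcal X$ lies in $H^s$ and can be mollified.

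**Compactness.** *Multiplication by $x^2$ is compact from $\mathcal H$ to $\mathcal Y$.* The map $\chi_Rx^2$ is compact by Rellich's lemma, and $(1-\chi_R)x^2$ has norm $O(1/R)$.

**Adjoints.** The formal adjoint $P^*$ has datum $(g,\bar B,q',\bar\sigma)$ with $q'-\bar q\in S^{-1}$. Its conjugated operator is $\hat P^*$, and its functions $\alpha_\pm$ are $\bar\alpha_\pm+O(x)$. So this datum is admissible for the sign $-\epsilon$ and the orders $(2-s,-r-1,-\ell-1)$. For these orders, the roles of $\mathcal H$ and $\mathcal Y$ are played by $\mathcal Y^*$ and $\mathcal H^*$.

**Elliptic regularity.** By (1) and (4), $\operatorname{Op}(\omega^{-2})\hat P-1\in\Psi(\omega^{-1})$. Iterating gives, for any weight $m'$ and any $j$,

$$
u\in H(m'\omega^{-j}),\quad \hat Pu\in H(m'\omega^{-2})\quad\Longrightarrow\quad u\in H(m').\tag{11}
$$

The same holds for $P$.

### Proof of Theorem 2

By density, (5) holds on $\mathcal X$. This gives injectivity and the uniform bound. Proposition 4 for the adjoint data gives

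$$
\|v\|_{\mathcal Y^*}\le C\|\hat P_N^*v\|_{\mathcal H^*},\qquad v\in C_c^\infty(M).
$$

For $f\in\mathcal Y$, the functional $\hat P_N^*v\mapsto\langle v,f\rangle$ is therefore well defined and bounded in the norm of $\mathcal H^*$. By Hahn–Banach it is represented by some $u\in\mathcal H$. Then $\hat P_Nu=f$, and so $u\in\mathcal X$. ∎

### Proof of Theorem 1(a), (b), (c) and (e)

**(a)** The operator $\hat P=\hat P_N-N^2x^2$ is a compact perturbation of an invertible one.

By density, the annihilator of the range of $\hat P$ is the kernel of $\hat P^*$ in $\mathcal Y^*$. Both operators have index zero. So one is invertible exactly when the other is, and the inverses are then adjoint. It therefore suffices to prove (c), and the invertibility in (d), for $\epsilon=1$.

**(b)** Suppose $\hat P$ is invertible. We claim that $\|u\|_{\mathcal H}\le C\|\hat P'u\|_{\mathcal Y}$ on the domain of $\hat P'$, uniformly for all nearby admissible data.

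Otherwise there are admissible data converging to the given one, and $u_j$ with $\|u_j\|_{\mathcal H}=1$ and $\hat P_ju_j\to0$ in $\mathcal Y$. A subsequence converges weakly in $\mathcal H$ to a solution of $\hat Pu=0$, hence to zero. By compactness, $(\hat P_j+N^2x^2)u_j\to0$ in $\mathcal Y$ for each $N$. This contradicts Theorem 2, applied to the sequence of data together with its limit.

The claim and (a) give invertibility nearby, with a locally uniform bound. For $v\in C_c^\infty(M)$ and convergent data,

$$
\hat P_j^{-1}\hat Pv-v=\hat P_j^{-1}(\hat P-\hat P_j)v\to0.
$$

Since $\hat PC_c^\infty(M)$ is dense in $\mathcal Y$, strong continuity follows.

**(c)** For nonreal $\sigma$, the map $\Delta-\sigma^2:H^2\to L^2$ is invertible and $x(-iB+q):H^2\to L^2$ is compact. So $P:H^2\to L^2$ is Fredholm of index zero. By (11), its kernel is the whole $L^2$ kernel.

Let $\operatorname{Im}\sigma>0$. If $u\in\mathcal H$ and $\hat Pu\in C_c^\infty(M)$, then (11) and (4) give $u\in\rho^jH^2$ for some $j$. Hence $e^{i\sigma\rho}u\in H^2$. In particular, if $P$ is injective, then $\hat P$ is injective and thus invertible.

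Conversely, if $\hat P$ is invertible, the right side of (3) is an $H^2$ solution of $PU=f$. The range of $P$ is then closed and dense. So $P$ is invertible and (3) holds.

**(e)** Take $s=\tilde r+2$ and $r=\tilde r+\ell$, so that $m=\rho^\ell\lambda^{\tilde r}\omega^2$. Then $\mathcal Y=H_{\rm b}^{\tilde r,\ell+1}$, and $H(m)$ embeds continuously in $H_{\rm b}^{\tilde r,\ell}$. By (11),

$$
\mathcal X=\{u\in H_{\rm b}^{\tilde r,\ell}:\hat Pu\in H_{\rm b}^{\tilde r,\ell+1}\},
$$

with equivalent graph norms. So (e) follows from (a)–(d). ∎

## 5. Uniqueness on the real axis

It remains to prove (d). Its limit statement follows from (b) and (c) once $\hat P$ is invertible. By (a) and duality, it is enough to prove injectivity for $\epsilon=1$.

So let $\sigma$ be real, $P=P^*$, $u\in\mathcal H$ and $\hat Pu=0$. After a regularity step, we follow the classical Rellich scheme: a flux identity, then a Carleman estimate with nearly polynomial weights (compare [H, §14.7]).

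**Step 1: regularity.** The weight $\lambda m$ corresponds to the orders $(s+1,r+1,\ell)$, for which the datum is still admissible. By (4),

$$
\hat P_Nu=N^2x^2u\in H(\rho\lambda m/\omega^2).
$$

Choose $N$ so that Theorem 2 holds for both $m$ and $\lambda m$. Existence in $H(\lambda m)$ and uniqueness in $H(m)$ show that $u\in H(\lambda m)$. Repeating this gives $u\in H_{\rm b}^{\infty,\ell}$.

**Step 2: decay.** Since $\hat P$ is symmetric, the vector field $Y=2\sigma\nabla\rho+xB$ is real, and $\hat P$ differs from $\Delta-i(Y+\frac12\operatorname{div}Y)$ by a real function. Therefore

$$
0=-\operatorname{Im}(\bar u\hat Pu)=\operatorname{div}\big(\operatorname{Im}(\bar u\nabla u)+\tfrac12|u|^2Y\big).
$$

Integrate over $\{\rho\le R\}$. The normal component of $Y/2$ is $\sigma+O(1/R)$, so Cauchy–Schwarz gives, for all large $R$,

$$
\int_{\rho=R}|u|^2\le C\int_{\rho=R}|\nabla u|^2.
$$

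If $u\in H_{\rm b}^{\infty,a}$, then $\rho^{a+1}|\nabla u|\in L^2$. Integrating the last inequality against $R^{2a+2}dR$ gives $u\in H_{\rm b}^{0,a+1}$. Since

$$
\rho^{a+1/2}\lambda^j\le\rho^{a+1}+\rho^a\lambda^{2j},
$$

we get $u\in H_{\rm b}^{\infty,a+1/2}$. By induction, $U=e^{i\sigma\rho}u$ and all its derivatives decay faster than any power of $\rho$.

**Step 3: vanishing near infinity.** In this step, all derivatives, norms and integrals refer to the metric $\tilde g=x^2g=dt^2+g_{\partial X}+O(x)$, with Laplacian $\tilde\Delta$. The operator $\rho^2\Delta-\tilde\Delta$ is a bounded vector field. So $PU=0$ implies

$$
|(\tilde\Delta-\sigma^2\rho^2)U|\le C(|dU|+\rho|U|).\tag{12}
$$

Let $\varphi=t+4x^{1/2}$, so that $d\varphi=(1-2x^{1/2})dt$ and $\nabla^2\varphi=x^{1/2}dt^2+O(x)$. Write

$$
e^{\tau\varphi}(\tilde\Delta-\sigma^2\rho^2)e^{-\tau\varphi}=T=T_1+T_2,
$$

where

$$
T_1=\tilde\Delta-F,\qquad F=\sigma^2\rho^2+\tau^2|d\varphi|^2,\qquad T_2=\tau(2\nabla\varphi+\operatorname{div}\nabla\varphi).
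$$

Let $R$ be large and $\tau\ge R$. Let $v$ be supported in $\{\rho\ge R\}$ and rapidly decaying with all derivatives. Constants $C$ below are independent of $R$ and $\tau$. Integration by parts gives

$$
2\operatorname{Re}\langle T_1v,T_2v\rangle=\int4\tau\nabla^2\varphi(\nabla v,\nabla\bar v)+\tau\big(2\langle d\varphi,dF\rangle-\tilde\Delta^2\varphi\big)|v|^2.
$$

Here $\langle d\varphi,dF\rangle=2(\sigma^2\rho^2+\tau^2x^{1/2})(1+O(x^{1/2}))$. With $\Phi=\tau\sigma^2\rho^2+\tau^3x^{1/2}$, it follows that

$$
\|T_1v\|^2+\int\Phi|v|^2\le\|Tv\|^2+C\int\tau x|dv|^2.\tag{13}
$$

Put

$$
\psi=1+\tau x,\qquad \Theta=\psi\,(\rho^2+\tau^2),\qquad I=\int\psi|dv|^2+\Theta|v|^2.
$$

For $\rho,\tau\ge R$ we have

$$
\psi^2\le\Theta=\rho^2+\tau\rho+\tau^3x+\tau^2\le CR^{-1/2}\Phi.
$$

For the term $\tau^2$, this uses $\Phi\ge2|\sigma|\tau^2\rho^{3/4}$. Also,

$$
\int\psi|dv|^2=\operatorname{Re}\langle T_1v,\psi v\rangle+\int\big(\psi F-\tfrac12\tilde\Delta\psi\big)|v|^2.
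$$

Combining these with (13) gives

$$
\begin{aligned}
I&\le\|T_1v\|\,\|\psi v\|+C\int\Theta|v|^2\\
&\le CR^{-1/4}\Big(\|T_1v\|^2+\int\Phi|v|^2\Big)\le CR^{-1/4}\big(\|Tv\|^2+I\big).
\end{aligned}\tag{14}
$$

Take $v=e^{\tau\varphi}\chi U$, where now $\chi=0$ for $\rho\le R$ and $\chi=1$ for $\rho\ge2R$. Let $\varphi_0$ be the value of $\varphi$ at $\rho=2R$. Since $\varphi$ is increasing for $\rho\geq R$, (12) gives

$$
\|Tv\|^2\le CI+C_Re^{2\tau\varphi_0},
$$

with $C_R$ independent of $\tau$. Fix $R$ large enough to absorb the multiples of $I$ in (14). Then

$$
\int_{\rho>2R}e^{2\tau(\varphi-\varphi_0)}|U|^2\le e^{-2\tau\varphi_0}I\le C_R'.
$$

Letting $\tau\to\infty$ shows that $U=0$ for $\rho>2R$.

Finally, Aronszajn's theorem [A] states that a smooth function on a connected Riemannian manifold which locally satisfies $|\Delta U|\le C(|dU|+|U|)$, and which vanishes on a nonempty open set, vanishes identically. Thus $u=0$. This proves (d) and completes the proof of Theorem 1. ∎
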